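\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\nar}[1]{\stackrel{#1}{\nrightarrow}}
\newcommand{\rec}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\var}{\mathit{var}}
\newcommand{\CT}{\mathit{CT}}
\newcommand{\PT}{\mathit{PT}}
\newcommand{\B}{\mathrel{\mathcal B}}
\newcommand{\R}{\mathrel{\mathcal R}}
\newcommand{\Q}{\mathrel{\mathcal Q}}
\newcommand{\MM}{\mathcal M}
\newcommand{\WW}{\mathcal W}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\nil}{\mathbf 0}
\DeclareMathOperator{\lo}{lo}
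\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\wf}{wf}

\title{Full Congruence for Recursion with Negative Premises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bisimilarity is known to be a full (pre)congruence for recursion for languages
in the tyft/tyxt format, and for guarded recursion when negative premises are
allowed but lookahead is not. Here I treat negative premises and unguarded
recursion together.

I show that each ntyft language without lookahead, and hence each GSOS language,
has a 3-valued stable model in which bisimilarity is a full precongruence,
provided it has encapsulation and can express every set of initial actions.
The well-founded model may lack this property, but has it whenever the initial
actions of the right-hand solution are determined. Both results fail with
lookahead, already for finitely many rules. Still, bisimilarity is a full
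congruence for every pure ntyft/ntyxt language that is complete in the presence
of a choice operator. No bound is placed on the number of rules or premises.
\end{abstract}

\section{Introduction}

\emph{Structural operational semantics} \cite{Mi90,Pl04} describes a process
language by rules that derive the transitions of a term from those of other
terms. Such rules may have \emph{negative premises}, which require the absence
of transitions and serve to model priorities, time-outs or sequencing.
Infinite behaviour is specified by equations $X=E(X)$. To reason about these
one wants to replace $E(X)$ by any expression $F(X)$ that is equivalent to it
for all values of $X$. A congruence that allows this is called a
\emph{full congruence} for recursion. A \emph{lean congruence} merely allows the
replacement of closed subexpressions.

For languages without recursion, bisimilarity is a congruence if the rules are
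in the GSOS format of {\sc Bloom, Istrail \& Meyer} \cite{BIM95}, or in the
tyft/tyxt format of {\sc Groote \& Vaandrager} \cite{GrV92}. The former admits
negative premises. The latter admits \emph{lookahead}, the testing of a process
reached by another premise. The ntyft/ntyxt format of {\sc Groote}
\cite{Gr93,BolG96} combines both features.
{\sc Van Glabbeek} \cite{vG17} added recursion to these formats. Since negative
premises can leave transitions undetermined, he employed the 3-valued
\emph{well-founded semantics}, on which bisimilarity is a preorder. He proved it
to be a lean precongruence for the ntyft/ntyxt format and a full congruence for
the tyft/tyxt format, and asked whether the second result extends to negative
premises, if only for GSOS languages. In \cite{vG25} he answered this for
\emph{guarded} recursion, in languages without lookahead.

For unguarded recursion the unrestricted statement is false, because the
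well-founded semantics distinguishes a loop through two negations from a loop
through none (Ex.~\ref{ex:double}). So one has to ask whether this is a defect
of the chosen semantics, and whether it can affect recursive specifications
that do have a 2-valued meaning. It turns out that both answers depend on
lookahead. I establish the following results.
\begin{enumerate}
\item Bisimilarity is a full congruence for each pure ntyft/ntyxt language that,
  equipped with a choice operator, has no undetermined transitions
  (Thm.~\ref{thm:complete}). This covers all languages whose rules are
  stratified by their actions. The positive languages of \cite{vG17} are the
  case of a single stratum.
\item Without lookahead, undetermined transitions elsewhere in the language do no
  harm. If every set of initial actions is expressible, the full precongruence
  property holds whenever the initial actions of the right-hand solution are
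  determined (Thm.~\ref{thm:local}).
\item If such a language also has encapsulation, it has a 3-valued
  \emph{stable model} in which bisimilarity is a full precongruence for
  \emph{all} recursive specifications (Thm.~\ref{thm:model}). This model agrees
  with the well-founded semantics on each transition that the latter declares
  present or absent.
\item With lookahead, results 2 and 3 fail. There are fifteen rules, each with at
  most three premises, for which the full precongruence property fails on
  2-valued solutions, in every stable model and whatever operators are added
  (Thm.~\ref{thm:lookahead}).
\end{enumerate}
Results 1--3 all need some assumption on the available operators
(Ex.~\ref{ex:choice}).

My basic tool, Lemma~\ref{lem:transfer}, is an abstract form of the congruence
proofs of \cite{vG17}, which in turn build on \cite{Mi90,GrV92,BolG96}.
For results 2 and 3 I combine it with the approximation fixpoint theory of
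{\sc Denecker, Marek \& Truszczy\'nski} \cite{DMT04}, in the inductive form due
to {\sc Denecker \& Vennekens} \cite{DV07}. The model of result 3 interprets
operators as monotone functions on 3-valued data, an idea that occurs for
higher-order logic programs in \cite{CRS18}.

\section{Transition system specifications and their stable models}

I mostly follow the terminology of \cite{vG17}. Fix a set $A$ of \emph{actions}
and an infinite set of \emph{variables}.

\begin{definition}[\emph{Terms}]
A \emph{term} over a signature $\Sigma$ is a variable, an expression
$f(t_1,\dots,t_n)$ with $f$ an $n$-ary operator of $\Sigma$ and the $t_i$ terms,
or a \emph{recursion term} $\rec{X|S}$. Here $S$ is a \emph{recursive
specification}: it assigns a term $S_Y$ to each variable $Y$ of a set
$V_S\ni X$. The variables in $V_S$ are bound in $\rec{X|S}$, and $\var(t)$ is the
set of free variables of $t$. A \emph{process} is a term without free variables.
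\end{definition}

All substitutions in this paper map variables to processes. I regard them as
families of processes, and apply functions and relations to families
componentwise. Call $S$ \emph{closed} if $\var(S_Y)\subseteq V_S$ for all $Y$.
In that case $\mu S$ is the substitution $Y\mapsto\rec{Y|S}$, and
$S[\sigma]$ is the family $(S_Y[\sigma])_{Y\in V_S}$. The process $S_X[\mu S]$ is
the \emph{unfolding} of $\rec{X|S}$.

\begin{definition}[\emph{Pure and decent specifications}]
A \emph{rule} has a conclusion $t\ar{a}t'$, with \emph{source} $t$, and a set of
\emph{positive premises} $u\ar{c}u'$ and \emph{negative premises} $u\nar{c}$.
It is an \emph{ntyft} rule if $t=f(x_1,\dots,x_n)$, and an \emph{ntyxt} rule if
$t=x_1$, provided in both cases that the $x_i$ and the right-hand sides of the
positive premises are pairwise distinct variables.
Such a rule is \emph{pure} if no other variables occur free in it, and its
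positive premises can be well-ordered so that each free variable of a left-hand
side occurs in the source or is the right-hand side of an earlier premise.
It is \emph{decent} if it is a pure ntyft rule without lookahead, meaning that
all free variables in left-hand sides of premises occur in the source.

A \emph{pure} (resp.\ \emph{decent}) \emph{transition system specification}, or
TSS, consists of a signature, a set of pure (resp.\ decent) rules, and the rules
for recursion, whose closed instances are
\[\frac{S_X[\mu S]\ar{a}p}{\rec{X|S}\ar{a}p}\;.\]
\end{definition}

All TSSs below are pure, as are those on which the congruence proofs of
\cite{vG17} are carried out. Decent rules include the GSOS rules, and serve in
\cite{BFG04} as a normal form for the ready simulation format.

A \emph{transition} is an expression $p\ar{a}p'$ with $p$ and $p'$ processes.
For a set $T$ of transitions, let $\Gamma(T)$ be the set of transitions that
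have a well-founded proof, built from closed instances of rules, in which a
negative premise $p\nar{a}$ may be used only if $T$ contains no $a$-transition
of $p$. The function $\Gamma$ reverses inclusions.

\begin{definition}[\emph{Stable models} \cite{Prz90,vG04}]
A (3-valued) \emph{stable model} of a TSS is a pair $\MM=\rec{\CT,\PT}$ with
$\CT\subseteq\PT$, $\CT=\Gamma(\PT)$ and $\PT=\Gamma(\CT)$. The transitions in
$\CT$ are \emph{certain}, and those in $\PT$ are \emph{possible}.
\end{definition}

For ordinals $\lambda$ let
$\PT_\lambda=\Gamma(\bigcup_{\kappa<\lambda}\CT_\kappa)$ and
$\CT_\lambda=\Gamma(\PT_\lambda)$. The sets $\CT_\lambda$ increase, the sets
$\PT_\lambda$ decrease, and their eventual values form a stable model $\WW$, the
\emph{well-founded model} \cite{GRS91,vG17}. By induction on $\lambda$, each
stable model satisfies $\CT_\lambda\subseteq\CT\subseteq\PT\subseteq\PT_\lambda$.
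So it can differ from $\WW$ only on transitions that $\WW$ leaves
\emph{undetermined}, i.e.\ possible but not certain. A TSS is \emph{complete} if
there are no such transitions.

\section{Bisimilarity and congruence properties}

\begin{definition}[\emph{Bisimilarity}]
A \emph{bisimulation} in a stable model $\MM$ is a relation $\R$ on processes
such that, whenever $p\R q$,
\begin{itemize}
\item for each certain $p\ar{a}p'$ there is a certain $q\ar{a}q'$ with $p'\R q'$,
\item for each possible $q\ar{a}q'$ there is a possible $p\ar{a}p'$ with $p'\R q'$.
\end{itemize}
\emph{Bisimilarity}, $\sqsubseteq_\MM$, is the largest bisimulation. It is a
preorder, with kernel $\equiv_\MM$.
\end{definition}

If $\CT=\PT$ this is ordinary strong bisimilarity, and thus symmetric.
The preorder $\sqsubseteq_B$ of \cite{vG17} is $\sqsubseteq_\WW$.

\begin{definition}[\emph{Lean and full precongruence} \cite{vG17}]
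A preorder $\sqsubseteq$ on processes is a \emph{lean precongruence} if
$\rho\sqsubseteq\nu$ implies $t[\rho]\sqsubseteq t[\nu]$, for all terms $t$ and
substitutions $\rho,\nu$ on $\var(t)$.
For closed recursive specifications with $V_S=V_{S'}$, write $S\sqsubseteq S'$ if
$S[\sigma]\sqsubseteq S'[\sigma]$ for all substitutions $\sigma$ on $V_S$.
The preorder is a \emph{full precongruence} if all operators preserve it and
\begin{equation}\label{full}
S\sqsubseteq S'\quad\Rightarrow\quad\mu S\sqsubseteq\mu S'.
\end{equation}
A symmetric full precongruence is a \emph{full congruence}.
\end{definition}

\begin{theorem}[{\cite[Thm.~2]{vG17}}]\label{thm:lean}
For each pure TSS, $\sqsubseteq_\WW$ is a lean precongruence.
\end{theorem}

Operators preserve any lean precongruence, so the issue is (\ref{full}).
The next example transposes a familiar feature of logic programs.

\begin{example}\label{ex:double}
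Take a constant $\nil$ without rules, and the GSOS rules
\[\frac{x\ar{a}y}{\mathit{yes}(x)\ar{a}\nil}\qquad\qquad
  \frac{x\nar{a}}{\mathit{no}(x)\ar{a}\nil}\;.\]
The $a$-transition of $\mathit{yes}(p)$ is certain, resp.\ possible, iff $p$ has
a certain, resp.\ possible, $a$-transition. The same holds for
$\mathit{no}(\mathit{no}(p))$, so these processes are equivalent for each $p$.
Now $\rec{X|X{=}\mathit{yes}(X)}$ has no possible transitions. For
$q=\rec{X|X{=}\mathit{no}(\mathit{no}(X))}$, however, induction on $\lambda$ shows
that $q\ar{a}\nil$ and $\mathit{no}(q)\ar{a}\nil$ lie in
$\PT_\lambda\setminus\CT_\lambda$. So $\sqsubseteq_\WW$ violates (\ref{full}).
\end{example}

\section{A transfer lemma}

The \emph{closure} of a relation $\B$ on processes is the least relation
${\R}\supseteq{\B}$ such that $t[\rho]\R t[\nu]$ whenever $\rho(x)\R\nu(x)$ for
all $x\in\var(t)$. A pair in $\R$ outside $\B$ arises from a term $t$ that is not
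a variable. Hence it is
\begin{equation}\label{shape}
\begin{array}{l}
\text{either a pair $(f(p_1,\dots,p_n),f(q_1,\dots,q_n))$ with $p_i\R q_i$ for all $i$,}\\
\text{or a pair of recursion terms whose unfoldings are related by $\R$.}
\end{array}
\end{equation}
For the second case, note that if $t=\rec{X|S}$ then
$\rec{Y|S}[\rho]\R\rec{Y|S}[\nu]$ for all $Y\in V_S$, so the two unfoldings are
instances of $S_X$ under related substitutions.

A \emph{choice operator} is a binary operator $+$ whose ntyft rules are exactly
those that derive $x_1+x_2\ar{a}y$ from $x_i\ar{a}y$, for $i=1,2$ and $a\in A$.
The \emph{components} of a sum are its summands, and the only component of a
recursion term is its unfolding. A process inherits the transitions of its
components. Below, juxtaposition of relations denotes composition.

\begin{lemma}\label{lem:transfer}
Let $T_1,T_2$ be sets of transitions, and write $\ar{a}_i$ for transitions in
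$\Gamma(T_i)$. Let $\R$ be the closure of $\B$, let $\preceq$ be a lean
precongruence, and let $\Q$ be the composition ${\R}{\preceq}$. Assume that
\begin{enumerate}[(a)]
\item if $p\preceq q$ and $p\ar{a}_2p'$, then $q\ar{a}_2q'$ for some $q'$ with
  $p'\preceq q'$;
\item if $p\Q q$ and $T_2$ contains an $a$-transition of $q$, then $T_1$ contains
  one of $p$;
\item each pair $p\B q$ satisfies one of the following:
  \begin{enumerate}
  \item[(c1)] if $p\ar{a}_1p'$, then $q\ar{a}_2q'$ for some $q'$ with $p'\Q q'$;
  \item[(c2)] $p$ is a sum or a recursion term, and for each component $p_0$ of
    $p$ there is a $q_0$ with $p_0\Q q_0$, such that $q_0\ar{a}_2q'$ always
    implies $q\ar{a}_2q'$.
  \end{enumerate}
\end{enumerate}
Then every pair $p\Q q$ satisfies (c1).
\end{lemma}

\begin{proof}
Note that $\sigma\Q\nu$ implies $t[\sigma]\Q t[\nu]$, since $\R$ and $\preceq$
both have this property. I apply structural induction on the proof $\pi$ of
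$p\ar{a}_1p'$. By (a) and the transitivity of $\preceq$, in the induction step
I may assume that $p\R q$.

First suppose that $\pi$ ends with an ntyxt rule, or that $(p,q)$ has the first
form in (\ref{shape}). Let the last rule of $\pi$ have the conclusion
$t\ar{a}t'$ and be instantiated by $\sigma$. There is a substitution $\nu$ on
$\var(t)$ with $t[\nu]=q$ and $\sigma(x)\Q\nu(x)$ for $x\in\var(t)$.
I extend $\nu$ along the well-ordering of the positive premises, maintaining this
relation. On reaching $u\ar{c}y$ one has $u[\sigma]\Q u[\nu]$, so by induction
$\nu(y)$ can be chosen with $u[\nu]\ar{c}_2\nu(y)$ and $\sigma(y)\Q\nu(y)$.
For a negative premise $u\nar{c}$, the set $T_1$ has no $c$-transition of
$u[\sigma]$, so by (b) the set $T_2$ has none of $u[\nu]$. Thus the rule yields
$q\ar{a}_2t'[\nu]$, and $p'=t'[\sigma]\Q t'[\nu]$.

Otherwise $(p,q)$ satisfies (c1) or (c2), by (c) and (\ref{shape}). In case (c1)
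nothing remains to be shown. In case (c2) a strict subproof of $\pi$ derives
$p_0\ar{a}_1p'$ for a component $p_0$ of $p$. By induction $q_0\ar{a}_2q'$ with
$p'\Q q'$, and hence $q\ar{a}_2q'$.
\end{proof}

\section{A full congruence result for complete specifications}

Rather than comparing $\mu S$ with $\mu S'$ directly, I compare each with the
solution of the specification $S+S'$, given by $(S+S')_Y=S_Y+S'_Y$.
This step does not need completeness.

\begin{proposition}\label{pr:sum}
In a pure TSS with a choice operator, let $S$ and $S'$ be closed, with
$V_S=V_{S'}$ and $S[\mu S']\sqsubseteq_\WW S'[\mu S']$. Then
$\mu(S+S')\sqsubseteq_\WW\mu S'$, and likewise $\mu(S'+S)\sqsubseteq_\WW\mu S'$.
\end{proposition}

\begin{proof}
The order of the summands plays no r\^ole. Let $\WW=\rec{\CT,\PT}$,
$\rho=\mu(S+S')$ and $\nu=\mu S'$. For each $Y\in V_S$ let $\B$ relate both
$\rho(Y)$ and $S_Y[\rho]+S'_Y[\rho]$ to $\nu(Y)$. Let $\R$ be the closure of
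$\B$, and $\Q$ the composition ${\R}{\sqsubseteq_\WW}$. With induction on
$\lambda$ I show:
\begin{enumerate}
\item if $p\R q$ and $(q\ar{a}q')\in\PT$, then $(p\ar{a}p')\in\PT_\lambda$ for
  some $p'$ with $p'\R q'$;
\item if $p\Q q$ and $(p\ar{a}p')\in\CT_\lambda$, then $(q\ar{a}q')\in\CT$ for
  some $q'$ with $p'\Q q'$.
\end{enumerate}

For Claim 1, apply Lemma~\ref{lem:transfer} to the inverse of $\B$, with
$T_1=\CT$, $T_2=\bigcup_{\kappa<\lambda}\CT_\kappa$ and equality for $\preceq$.
Condition (a) is trivial, and (b) follows from Claim 2 for $\kappa<\lambda$.
Condition (c2) holds because the unfolding $S'_Y[\nu]$ of $\nu(Y)$ satisfies
$S'_Y[\rho]\R S'_Y[\nu]$, and the transitions of $S'_Y[\rho]$ are inherited by
$S_Y[\rho]+S'_Y[\rho]$ and by $\rho(Y)$.

For Claim 2, apply the lemma to $\B$, with $T_1=\PT_\lambda$, $T_2=\PT$ and
$\sqsubseteq_\WW$ for $\preceq$, using Thm.~\ref{thm:lean}. As $\sqsubseteq_\WW$
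is a bisimulation, (a) holds, and (b) follows from Claim 1. For (c2), the
unfolding of $\rho(Y)$ is related by $\B$ to $\nu(Y)$ itself. The components of
that unfolding satisfy
\[S_Y[\rho]\R S_Y[\nu]\sqsubseteq_\WW S'_Y[\nu]\qquad\text{and}\qquad
  S'_Y[\rho]\R S'_Y[\nu],\]
and $\nu(Y)$ inherits the transitions of $S'_Y[\nu]$.

For large $\lambda$ the two claims imply that $\Q$ is a bisimulation. It relates
$\rho$ to $\nu$.
\end{proof}

For a TSS $P$, let $P^+$ be $P$ itself if it has a choice operator, and otherwise
its extension with a fresh one.

\begin{theorem}\label{thm:complete}
Let $P$ be a pure TSS such that $P^+$ is complete. Then $\sqsubseteq_\WW$ is a
full congruence for $P$.
\end{theorem}

\begin{proof}
A proof from $P^+$ of a transition of a process of $P$ mentions only processes of
$P$. This follows from purity, by induction on the proof and on the ordering of
the premises. Hence $P$ and $P^+$ give these processes the same transitions in
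each $\PT_\lambda$ and $\CT_\lambda$, and induce the same relation
$\sqsubseteq_\WW$ on them. In $P^+$ that relation is symmetric.
So if $S\sqsubseteq_\WW S'$ in $P$, then $S[\mu S']\sqsubseteq_\WW S'[\mu S']$ and
$S'[\mu S]\sqsubseteq_\WW S[\mu S]$ in $P^+$. Two applications of
Prop.~\ref{pr:sum} give $\mu S\equiv_\WW\mu(S+S')\equiv_\WW\mu S'$.
\end{proof}

This yields a syntactic full congruence format that has both lookahead and
negative premises.

\begin{corollary}
Suppose the actions of a pure TSS can be ranked by ordinals so that in each rule
the labels of positive premises rank at most as high as the label of the
conclusion, and those of negative premises strictly lower. Then
$\sqsubseteq_\WW$ is a full congruence.
\end{corollary}

\begin{proof}
The rules for choice and recursion respect any ranking. So in $P^+$ the
$a$-transitions in $\Gamma(T)$ depend only on the transitions in $T$ whose labels
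rank below $a$. By induction on the rank, $\CT=\Gamma(\PT)$ and $\PT=\Gamma(\CT)$
agree on each label.
\end{proof}

Completeness of $P$ alone would not suffice in Thm.~\ref{thm:complete}.

\begin{example}\label{ex:choice}
Take a constant $\nil$, unary operators $f$ and $g$, and actions $c$, $d$ and
$b_k$ for $k\in\mathbb N$. All rules have the target $\nil$ and test the argument
$x$. I write $a\Leftarrow b,\neg c$ for a rule with label $a$ and premises
$x\ar{b}y$ and $x\nar{c}$.
\[\begin{array}{llllll}
f: & d\Leftarrow{} & c\Leftarrow c & c\Leftarrow\neg d & b_0\Leftarrow d,\neg c
   & b_{k+1}\Leftarrow b_k\\
g: & d\Leftarrow{} & c\Leftarrow\neg b_k & \multicolumn{3}{l}{b_k\Leftarrow b_0,b_1,b_2,\dots}
\end{array}\]
Let $B=\{d,b_0,b_1,\dots\}$ and $C=\{d,c\}$. On sets of initial actions, both $f$
and $g$ map $\emptyset$ and $C$ to $C$, and $B$ to $B$. I claim that in $\WW$ no
process has undetermined transitions, and each has $\emptyset$, $B$ or $C$ as its
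set of initial actions.

Repeated unfolding turns a process into a word over $\{f,g\}$. If this word is
finite, it is applied to $\nil$ or to a recursion term that unfolds forever.
These have no transitions, and the claim follows. If it is infinite, $d$ is
certain at each position. On a tail $f^\omega$ the action $c$ has no well-founded
proof, so all $b_k$ are certain there; this gives $B$ at each position.
Finally let $g$ occur infinitely often. Call $b_k$ \emph{blocked} at position $i$
if one of the letters $i,\dots,i+k$ is $g$. Each rule for a blocked action has a
blocked positive premise, so blocked actions are impossible. Hence $c$ is certain
at each $g$, and thereby everywhere. By induction on $k$, the action $b_k$ is then
possible nowhere. This gives $C$.

Thus the TSS is decent and complete, and $f(p)\equiv_\WW g(p)$ for all $p$. Yet
$\rec{X|X{=}f(X)}$ has the initial actions $B$, and $\rec{X|X{=}g(X)}$ has $C$.
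\end{example}

\section{Menus and their fixed points}

In this section and the next two, all TSSs are decent, but they need not be
complete. I first reduce (\ref{full}) to a statement about initial actions.

An \emph{approximation} over a set $Z$ is a pair $v=(\lo v,\up v)$ with
$\lo v\subseteq\up v\subseteq Z$. It is \emph{exact} if $\lo v=\up v$. Write
$v\leq w$ if $\lo v\subseteq\lo w$ and $\up w\subseteq\up v$. A nonempty set of
approximations has the greatest lower bound $(\bigcap\lo v,\bigcup\up v)$, and a
nonempty chain has the least upper bound $(\bigcup\lo v,\bigcap\up v)$.
A \emph{menu} is an approximation over $A$. I identify a $Z$-indexed family of
menus with an approximation over $Z\times A$.

\begin{definition}[\emph{Stable approximations and inductions}; cf.\ \cite{DMT04,DV07}]
Let $\Phi$ be a monotone operator on the approximations over $Z$. A fixed point
$s$ of $\Phi$ is \emph{stable} if
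\begin{enumerate}[leftmargin=3em]
\item[(S1)] $J\subseteq\lo s$ and $\lo\Phi(J,\up s)\subseteq J$ imply $J=\lo s$, and
\item[(S2)] $\lo s\subseteq J\subseteq\up s$ and $\up\Phi(\lo s,J)\subseteq J$
  imply $J=\up s$.
\end{enumerate}
An \emph{induction} for $\Phi$ is a transfinite sequence that starts with
$y_0=(\emptyset,Z)$, takes least upper bounds at limits, and otherwise proceeds
by steps of two kinds:
\begin{enumerate}[leftmargin=3em]
\item[(A)] $y_{\alpha+1}=\Phi(y_\alpha)$;
\item[(B)] $y_{\alpha+1}=(\lo y_\alpha,J)$, where
  $\lo y_\alpha\subseteq J\subseteq\up y_\alpha$ and
  $\up\Phi(y_{\alpha+1})\subseteq J$.
\end{enumerate}
\end{definition}

By monotonicity, steps and limits preserve the property
$y_\alpha\leq\Phi(y_\alpha)$. So an induction is increasing, and can be continued
until no step changes its last element. It is then called \emph{terminal}.

The next lemma is a variant of the comparison results for approximating operators
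in \cite{DMT04}. What matters here is that $\Phi$ and $\Phi'$ need to be compared
only on special arguments.

\begin{lemma}\label{lem:wf}
\begin{enumerate}[(i)]
\item The last element of a terminal induction for $\Phi$ is stable.
\end{enumerate}
Let $s$ be stable for a monotone operator $\Phi'$, and let $\Phi(v)\leq\Phi'(v)$
for all exact $v$, and for all $v\geq s$ with $\lo v=\lo s$. Then
\begin{enumerate}[(i),start=2]
\item if $\lo w\subseteq\lo s$ and $\up\Phi(w)\subseteq\up w$, then
  $\up s\subseteq\up w$;
\item $y_\alpha\leq s$ for each element $y_\alpha$ of an induction for $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As no step changes the last element $y$, it is a fixed point satisfying (S2).
Let $J\subseteq\lo y$ and $\lo\Phi(J,\up y)\subseteq J$. If
$\lo y_\alpha\subseteq J$ then $y_\alpha\leq(J,\up y)$, so
$\lo\Phi(y_\alpha)\subseteq J$. Hence $\lo y_\alpha\subseteq J$ for all $\alpha$,
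which gives (S1).

(ii) Let $E=\lo s\cap\up w$. Then $(E,\up s)\leq(E,E)$ and $w\leq(E,E)$, so
\[\lo\Phi'(E,\up s)\subseteq\lo\Phi'(E,E)\subseteq\up\Phi'(E,E)
  \subseteq\up\Phi(E,E)\subseteq\up\Phi(w)\subseteq\up w.\]
The first set also lies in $\lo s$, since $(E,\up s)\leq s$. So (S1) gives
$E=\lo s$. Therefore $v=(\lo s,\,\up s\cap\up w)$ is an approximation above both
$s$ and $w$. Now $\up\Phi'(v)\subseteq\up s$ and
$\up\Phi'(v)\subseteq\up\Phi(v)\subseteq\up\Phi(w)\subseteq\up w$.
So (S2) gives $\up s\subseteq\up w$.

(iii) Apply induction on $\alpha$. For a step (A) use
$\Phi(y_\alpha)\leq\Phi(s)\leq\Phi'(s)=s$, and for a step (B) use (ii) with
$w=y_{\alpha+1}$.
\end{proof}

Taking $\Phi'=\Phi$ shows that all terminal inductions end in the least stable
fixed point of $\Phi$, denoted $\wf(\Phi)$. Moreover, $\wf(\Phi)\leq\wf(\Phi')$
if $\Phi\leq\Phi'$ pointwise.

An \emph{atom} is a pair $(p,a)$ of a process and an action. Its \emph{clauses}
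are pairs $(K^+,K^-)$ of sets of atoms, defined as follows. If
$p=f(\vec x)[\sigma]$, each rule with source $f(\vec x)$ and label $a$ gives a
clause: $K^+$ consists of the atoms $(u[\sigma],c)$ for its premises $u\ar{c}y$,
and $K^-$ of those for its premises $u\nar{c}$. If $p$ is a recursion term with
unfolding $p_0$, the only clause is $(\{(p_0,a)\},\emptyset)$.
For $L\subseteq U$ sets of atoms, let
\begin{align*}
\lo\Theta(L,U)&=\{\text{atoms having a clause with } K^+\subseteq L,\ K^-\cap U=\emptyset\},\\
\up\Theta(L,U)&=\{\text{atoms having a clause with } K^+\subseteq U,\ K^-\cap L=\emptyset\}.
\end{align*}
The operator $\Theta$ is monotone. Let $\gamma(Z)$ be the least set $D$ that
contains each atom having a clause with $K^+\subseteq D$ and $K^-\cap Z=\emptyset$.

The menu $\MM(p)$ of a process in a stable model consists of the labels of its
certain and of its possible transitions. In this way I also regard $\MM$ as an
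approximation over the atoms. Note that $p\sqsubseteq_\MM q$ implies
$\MM(p)\leq\MM(q)$.

\begin{lemma}\label{lem:atoms}
For an approximation $(L,U)$ over the atoms the following are equivalent:
(i) it stems from a stable model; (ii) $L=\gamma(U)$ and $U=\gamma(L)$;
(iii) it is stable for $\Theta$. Moreover, $\WW=\wf(\Theta)$.
\end{lemma}

\begin{proof}
Say that $(p,a)$ is an atom of $T$ if $T$ contains an $a$-transition of $p$.
Then $\Gamma(T)$ depends only on the set $Z$ of atoms of $T$, and its own set of
atoms is $\gamma(Z)$. Namely, erasing targets turns a proof into a derivation by
clauses. Conversely, targets can be filled in inductively, because the right-hand
sides of the premises of a decent rule are distinct variables that occur in
neither the source nor a left-hand side. So (i) implies (ii). Given (ii), let
$\CT$ and $\PT$ be the sets $\Gamma(T)$ for a $T$ with atoms $U$ and $L$,
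respectively; this yields (i).

Property (ii) implies (iii) by the minimality of $\gamma(U)$ and $\gamma(L)$.
Given (iii), the fixed point property yields $\gamma(U)\subseteq L$ and
$\gamma(L)\subseteq U$. Now (S1) with $J=\gamma(U)$ gives
$L=\gamma(U)\subseteq\gamma(L)$, and (S2) with $J=\gamma(L)$ gives $U=\gamma(L)$.
The last claim holds since $\WW\leq\MM$ for each stable model $\MM$.
\end{proof}

Call a stable model $\MM$ \emph{monotone} if $\MM(\rho)\leq\MM(\nu)$ always
implies $\MM(t[\rho])\leq\MM(t[\nu])$.

\begin{proposition}\label{pr:menus}
Let $\MM$ be a monotone stable model of a decent TSS. Then $\sqsubseteq_\MM$ is a
lean precongruence. Moreover, if $S\sqsubseteq_\MM S'$ and
$\MM(\mu S)\leq\MM(\mu S')$, then $\mu S\sqsubseteq_\MM\mu S'$.
\end{proposition}

\begin{proof}
Write $\sqsubseteq$ for $\sqsubseteq_\MM$. Let $\B$ be a relation such that
$p\B q$ implies $\MM(p)\leq\MM(q)$. By monotonicity its closure $\R$ has the same
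property. So conditions (a) and (b) of Lemma~\ref{lem:transfer} hold in two
settings:
\begin{itemize}
\item for $\B$, with $T_1=T_2=\PT$ and with $=$ or $\sqsubseteq$ for $\preceq$;
\item for the inverse of $\B$, with $T_1=T_2=\CT$ and with $=$ or $\sqsupseteq$
  for $\preceq$.
\end{itemize}
The first setting transfers certain transitions, and the second possible ones.

First take $\sqsubseteq$ for $\B$, and equality for $\preceq$. Then (c1) holds in
both settings, so $\R$ is a bisimulation. Hence it equals $\sqsubseteq$, which
thus is a lean precongruence.

Now let $\B$ relate $\rec{Y|S}$ to $\rec{Y|S'}$ for each $Y$, and take
$\sqsubseteq$, resp.\ $\sqsupseteq$, for $\preceq$. Then (c2) holds in both
settings, because
\[S[\mu S]\R S[\mu S']\sqsubseteq S'[\mu S']\qquad\text{and}\qquad
  S[\mu S]\sqsubseteq S'[\mu S]\R S'[\mu S'].\]
So for $p\R q$ the certain transitions of $p$ are matched up to
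${\R}{\sqsubseteq}$, and the possible transitions of $q$ up to
${\sqsubseteq}{\R}$. It follows that ${\sqsubseteq}{\R}{\sqsubseteq}$ is a
bisimulation.
\end{proof}

\section{A full congruence result for determined solutions}

Fix a terminal induction $(y_\alpha)$ for $\Theta$. By Lemma~\ref{lem:atoms} it
ends in $\WW$.

\begin{lemma}\label{lem:graded}
If $y_\alpha(\rho)\leq\WW(\nu)$, then $y_\alpha(t[\rho])\leq\WW(t[\nu])$.
In particular, $\WW$ is monotone.
\end{lemma}

\begin{proof}
Let $\B$ consist of the pairs $(\rho(x),\nu(x))$, and let $\R$ be its closure.
With induction on $\beta\leq\alpha$ I show that $y_\beta(p)\leq\WW(q)$ whenever
$p\R q$. For pairs in $\B$ this follows from $y_\beta\leq y_\alpha$. For the other
pairs, by (\ref{shape}), the clauses of $(p,a)$ and $(q,a)$ correspond, such that
corresponding atoms have the same action and $\R$-related processes.

The start and the limit cases are trivial. For a step (A) the correspondence
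gives $\Theta(y_\beta)(p)\leq\Theta(\WW)(q)=\WW(q)$. For a step (B) I must show
that $p\R q$ and $(q,a)\in\up\WW=\gamma(\lo\WW)$ imply $(p,a)\in\up y_{\beta+1}$.
I apply an inner induction on the derivation of $(q,a)$, and may assume that
$(p,q)$ is not in $\B$. Consider the clause of $(p,a)$ that corresponds to the
last clause of this derivation. It has $K^+\subseteq\up y_{\beta+1}$ by the inner
induction, and $K^-$ is disjoint from $\lo y_\beta=\lo y_{\beta+1}$ by the outer
one. So $(p,a)\in\up\Theta(y_{\beta+1})\subseteq\up y_{\beta+1}$.
\end{proof}

A TSS \emph{has all exact menus} if for each $B\subseteq A$ there is a process $p$
with $\WW(p)=(B,B)$. For countable $A$ it suffices to have $\nil$, action
prefixing and choice, as one can use finite sums or the equations
$X_n=a_n.\nil+X_{n+1}$.

\begin{theorem}\label{thm:local}
Let a decent TSS have all exact menus. If $S\sqsubseteq_\WW S'$ and
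$\WW(\rec{Y|S'})$ is exact for all $Y\in V_{S'}$, then
$\mu S\sqsubseteq_\WW\mu S'$.
\end{theorem}

\begin{proof}
Let $\WW(\mu S')=(K,K)$, where $K\subseteq V_S\times A$. By
Lemma~\ref{lem:graded} and Prop.~\ref{pr:menus} it suffices to show that
$y_\alpha(\mu S)\leq(K,K)$ for all $\alpha$. I use induction on $\alpha$, in which
only the steps need attention. For a step (A), Lemma~\ref{lem:graded} yields
\[y_{\alpha+1}(\mu S)=y_\alpha(S[\mu S])\leq\WW(S[\mu S'])\leq\WW(S'[\mu S'])=(K,K).\]

For a step (B) let $y_{\alpha+1}(\mu S)=(L,J)$. By induction $L\subseteq K$, and I
need $K\subseteq J$. Let $E=K\cap J$, and choose a substitution $\sigma$ with
$\WW(\sigma)=(E,E)$. Since $(L,J)\leq(E,E)$ and
$y_{\alpha+1}\leq\Theta(y_{\alpha+1})$, Lemma~\ref{lem:graded} gives
\[(L,J)\leq y_{\alpha+1}(S[\mu S])\leq\WW(S[\sigma])\leq\WW(S'[\sigma]).\]
In particular $\lo\WW(S'[\sigma])\subseteq J$.

With induction on $\beta$ I now show that $\lo y_\beta(\mu S')\subseteq E$ for all
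$\beta$. Only a step (A) could violate this. If the inclusion holds for $\beta$,
then $y_\beta(\mu S')\leq\WW(\sigma)$, because
$E\subseteq K\subseteq\up y_\beta(\mu S')$. So after such a step, again by
Lemma~\ref{lem:graded},
\[\lo y_{\beta+1}(\mu S')=\lo y_\beta(S'[\mu S'])\subseteq\lo\WW(S'[\sigma])\subseteq J.\]
The first set also lies in $K$, and hence in $E$. At the end of the induction this
says that $K\subseteq E\subseteq J$.
\end{proof}

So in these languages two equivalent recursive specifications, guarded or not,
never have inequivalent 2-valued solutions. Ex.~\ref{ex:double}, extended with
prefixing and choice, shows that the exactness of $\WW(\mu S')$ cannot be omitted,
nor be replaced by that of $\WW(\mu S)$.

\section{A stable model with the full congruence property}

A TSS \emph{has encapsulation} if for each $H\subseteq A$ it has a unary operator
$\partial_H$ whose rules are exactly those that derive
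$\partial_H(x)\ar{a}\partial_H(y)$ from $x\ar{a}y$, for $a\notin H$.

\begin{theorem}\label{thm:model}
Each decent TSS has a stable model $\CC$ such that $\sqsubseteq_\CC$ is a lean
precongruence, and a full precongruence if the TSS has encapsulation and all exact
menus.
\end{theorem}

The well-founded model evaluates all recursions at once, and so can see how the
body of a recursive specification computes its menu. In $\CC$ each recursion is
evaluated separately, using only the function on menus that its body denotes.
The main task is to show that this still yields a stable model.

An \emph{interpretation} $I$ assigns a menu $I(f,\vec v)$ to each $n$-ary operator
$f$ and $n$-tuple of menus $\vec v$. Thus it is an approximation over the set of
triples $(f,\vec v,a)$. For a valuation $v$ of variables as menus, define the menu
$\sem{t}^I_v$ by
\begin{align*}
\sem{x}^I_v&=v(x),\\
\sem{f(t_1,\dots,t_n)}^I_v&=\text{the greatest lower bound of }
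   \{I(f,\vec w)\mid w_i\geq\sem{t_i}^I_v\text{ for all }i\},\\
\sem{\rec{X|S}}^I_v&=\wf(\Phi^I_{S,v})(X),\quad\text{where }
   \Phi^I_{S,v}(w)(Y)=\sem{S_Y}^I_{v,w}.
\end{align*}
Here $w$ in the last line is a $V_S$-indexed family of menus, and $v,w$ denotes
$v$ overridden by $w$; I use the same notation for substitutions.
By structural induction, using that $\wf$ is monotone, $\sem{t}^I_v$ is well
defined, is monotone in $I$ and $v$, and depends on $v$ only through $\var(t)$.
Likewise, substituting a process for a variable has the same effect as assigning
the menu of that process to it:
\begin{equation}\label{subst}
\sem{t[\sigma]}^I_v=\sem{t}^I_{v,\sem{\sigma}^I}\;.
\end{equation}

The rules induce an operator $\Psi$ on interpretations. Let
$a\in\lo\Psi(I)(f,\vec v)$ iff some rule with source $f(\vec x)$ and label $a$
satisfies
\[c\in\lo\sem{u}^I_{\vec v}\ \text{ for each premise }u\ar{c}y,\qquad
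  c\notin\up\sem{u}^I_{\vec v}\ \text{ for each premise }u\nar{c},\]
where $\vec v$ is read as the valuation $x_i\mapsto v_i$. The set
$\up\Psi(I)(f,\vec v)$ is defined in the same way, with $\lo$ and $\up$ exchanged.
Then $\Psi(I)(f,\vec v)$ is monotone in $I$ and in $\vec v$. Put
\[I^*=\wf(\Psi)\qquad\text{and}\qquad\CC(p)=\sem{p}^{I^*}\text{ for processes }p,\]
and write $\CC=(L,U)$ as an approximation over the atoms.

\begin{lemma}\label{lem:stable}
$L=\gamma(U)$ and $U=\gamma(L)$.
\end{lemma}

\begin{proof}
As $I^*=\Psi(I^*)$ is monotone in $\vec v$, one has
$\CC(f(\vec p))=\Psi(I^*)(f,\CC(\vec p))$. By (\ref{subst}) this equals
$\Theta(\CC)(f(\vec p))$. A recursion term has the same menu as its unfolding, by
(\ref{subst}) and since $\wf$ yields a fixed point. So $\Theta(\CC)=\CC$, and
therefore $\gamma(U)\subseteq L$ and $\gamma(L)\subseteq U$. It remains to prove
the converse inclusions. For a set $D$ of atoms I write $D(p)=\{a\mid(p,a)\in D\}$.

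\medskip\noindent\emph{Lower sets.}
The following argument is needed in two readings:
\begin{enumerate}[leftmargin=3em]
\item[(I)] $Z=U$, and $v\lhd w$ means $v\leq w$;
\item[(II)] $Z=L$, and $v\lhd w$ means that $v$ and $w$ have a common upper bound.
\end{enumerate}
In either reading $v'\leq v\lhd w$ implies $v'\lhd w$. Furthermore,
\begin{align}
&\text{if $I\leq I^*$ and $v\lhd\CC(\sigma)$, then
  $\sem{t}^I_v\lhd\CC(t[\sigma])$;}\label{F1}\\
&\text{if $v\lhd\CC(p)$ and $c\notin\up v$, then $(p,c)\notin Z$.}\label{F2}
\end{align}
Here (\ref{F1}) follows from monotonicity and (\ref{subst}), and (\ref{F2}) from
the definition of $\leq$.

Let $D=\gamma(Z)$. Say that a process $p$ \emph{justifies} a menu $v$ if
$v\lhd\CC(p)$ and $\lo v\subseteq D(p)$. Let $J$ be the set of triples
$(f,\vec v,a)\in\lo I^*$ such that $a\in D(f(\vec p))$ whenever $\vec p$ justifies
$\vec v$. Put $I=(J,\up I^*)$, so that $I\leq I^*$.

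\smallskip\noindent
\emph{Claim 1:} If $\sigma$ justifies $v$, then $t[\sigma]$ justifies $\sem{t}^I_v$.

\smallskip\noindent
By (\ref{F1}) I only need $\lo\sem{t}^I_v\subseteq D(t[\sigma])$, which I show by
structural induction on $t$. For a variable it is given. If $t=f(\vec t)$ and
$a\in\lo\sem{t}^I_v$, then $(f,\sem{\vec t}^I_v,a)\in J$, and by induction
$\vec t[\sigma]$ justifies $\sem{\vec t}^I_v$. So $a\in D(t[\sigma])$.

If $t=\rec{X|S}$, let $\Phi=\Phi^I_{S,v}$, $s=\wf(\Phi)$ and
$\tau(Y)=\rec{Y|S}[\sigma]$ for $Y\in V_S$. By (\ref{F1}), $s\lhd\CC(\tau)$.
Let $E=\{(Y,a)\in\lo s\mid a\in D(\tau(Y))\}$. Then $\tau$ justifies $(E,\up s)$.
By induction, and since $S_Y[\sigma,\tau]$ is the unfolding of $\tau(Y)$,
\[\lo\Phi(E,\up s)(Y)\subseteq D(S_Y[\sigma,\tau])=D(\tau(Y)).\]
By monotonicity also $\lo\Phi(E,\up s)\subseteq\lo s$. So this set lies in $E$,
and (S1) gives $E=\lo s$. This proves Claim 1.

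\smallskip
Let $(f,\vec v,a)\in\lo\Psi(I)$. By monotonicity this triple is in $\lo I^*$. If
$\vec p$ justifies $\vec v$, the witnessing rule gives a clause of $(f(\vec p),a)$
with $K^+\subseteq D$, by Claim 1, and $K^-\cap Z=\emptyset$, by (\ref{F1}) and
(\ref{F2}). So $a\in D(f(\vec p))$. Thus $\lo\Psi(I)\subseteq J$, and (S1) yields
$J=\lo I^*$, that is, $I=I^*$. In reading (I), Claim 1 for processes $t$ now says
that $L\subseteq\gamma(U)$.

\medskip\noindent\emph{Upper sets.}
From here on $D=\gamma(L)$. As $L=\gamma(U)\subseteq D\subseteq U$, the pair
$\NN=(L,D)$ is an approximation with $\NN\geq\CC$. Let $J'$ be the set of triples
$(f,\vec v,a)\in\up I^*$ such that $a\in D(f(\vec p))$ whenever
$\vec v\geq\NN(\vec p)$. If $\vec v\geq\NN(\vec p)$, then $\vec p$ justifies
$\vec v$ in reading (II). So the equality $J=\lo I^*$ for that reading gives
$\lo I^*\subseteq J'$. Hence $I'=(\lo I^*,J')$ is an interpretation, with
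$I'\geq I^*$.

\smallskip\noindent
\emph{Claim 2:} If $v\geq\NN(\sigma)$, then $\sem{t}^{I'}_v\geq\NN(t[\sigma])$.

\smallskip\noindent
Monotonicity and (\ref{subst}) give $\sem{t}^{I'}_v\geq\CC(t[\sigma])$ for all $t$,
which settles the lower sets. I show $\up\sem{t}^{I'}_v\subseteq D(t[\sigma])$ by
structural induction on $t$. For a variable it is given. If $t=f(\vec t)$ and
$a\in\up\sem{t}^{I'}_v$, then $(f,\vec w,a)\in J'$ for some
$\vec w\geq\sem{\vec t}^{I'}_v$. By induction $\vec w\geq\NN(\vec t[\sigma])$, so
$a\in D(t[\sigma])$.

If $t=\rec{X|S}$, let $\Phi=\Phi^{I'}_{S,v}$, $s=\wf(\Phi)$ and $w=\NN(\tau)$, with
$\tau$ as before. The statement on lower sets gives $\lo w\subseteq\lo s$, and by
induction $\Phi(w)\geq\NN(S[\sigma,\tau])=w$. So Lemma~\ref{lem:wf}(ii), with
$\Phi'=\Phi$, gives $\up s\subseteq\up w$. This proves Claim 2.

\smallskip
Let $(f,\vec v,a)\in\up\Psi(I')$. By monotonicity this triple is in $\up I^*$. If
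$\vec v\geq\NN(\vec p)$, then by Claim 2 the witnessing rule gives a clause of
$(f(\vec p),a)$ with $K^+\subseteq D$ and $K^-\cap L=\emptyset$. So
$a\in D(f(\vec p))$. Thus $\up\Psi(I')\subseteq J'$, and (S2) yields $I'=I^*$.
Claim 2 for processes $t$ now says that $U\subseteq\gamma(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
By Lemmas~\ref{lem:stable} and~\ref{lem:atoms} there is a stable model with the
menus $\CC(p)$, which I also call $\CC$. By (\ref{subst}) it is monotone, so
$\sqsubseteq_\CC$ is a lean precongruence by Prop.~\ref{pr:menus}.

Now let the TSS have encapsulation and all exact menus, and let
$S\sqsubseteq_\CC S'$. Let $\Phi$ and $\Phi'$ be the operators that $S$ and $S'$
denote under $I^*$, and $s=\wf(\Phi')=\CC(\mu S')$. If $v=\CC(\sigma)$ for some
substitution $\sigma$, then
\[\Phi(v)=\CC(S[\sigma])\leq\CC(S'[\sigma])=\Phi'(v).\]
Each exact $v$ has this form, since $\WW\leq\CC$. So has each $v\geq s$ with
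$\lo v=\lo s$: take $\sigma(Y)=\partial_{A\setminus\up v(Y)}(\rec{Y|S'})$.
Hence Lemma~\ref{lem:wf}(iii) yields $\CC(\mu S)=\wf(\Phi)\leq s=\CC(\mu S')$.
By Prop.~\ref{pr:menus}, $\mu S\sqsubseteq_\CC\mu S'$.
\end{proof}

In Ex.~\ref{ex:double} the two bodies denote the same function on menus, and in
$\CC$ neither solution has any transition. The TSS of Ex.~\ref{ex:choice} is
complete and thus has only one stable model. So the assumptions on expressiveness
cannot simply be dropped from Thm.~\ref{thm:local} or Thm.~\ref{thm:model}.

\section{An impossibility result for lookahead}

With lookahead, neither a better stable model nor further operators can help.
An \emph{extension} of a TSS adds new operators, such as prefixing, choice and
encapsulation, together with pure ntyft rules for these operators only.
A process is \emph{2-valued} if no undetermined transition can be reached from it.

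\begin{theorem}\label{thm:lookahead}
\begin{enumerate}[(i)]
\item There is a pure TSS with finitely many ntyft rules, each with finitely many
  premises, and there are recursive specifications $S,S'$, such that in each stable
  model $\MM$ of each extension one has $S\sqsubseteq_\MM S'$, whereas $\rec{X|S}$
  and $\rec{X|S'}$ are 2-valued and not bisimilar.
\item With countably many rules and premises one can moreover achieve
  $S'\sqsubseteq_\MM S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both examples use two \emph{tests}: for $i=0,1$, let $\theta_i$ abbreviate the
premise $h_i(x)\ar{e}z_i$. I call $\theta_i$ certain or possible \emph{at $p$} if
the transition $h_i(p)\ar{e}\nil$ is. The tests will satisfy, for every process $p$:
\begin{equation}\label{tests}
\text{if one of the tests is impossible at $p$, then the other is certain at $p$.}
\end{equation}

(i) Take the actions $a,b,e$, constants $\nil$ and $k$, and the following rules,
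where $i=0,1$.
\begin{gather*}
\frac{x\nar{e}}{h_i(x)\ar{e}\nil}\qquad
\frac{x\ar{e}y\quad y\ar{a}z\quad y\nar{b}}{h_1(x)\ar{e}\nil}\qquad
\frac{x\ar{e}y\quad y\nar{a}}{h_0(x)\ar{e}\nil}\qquad
\frac{x\ar{e}y\quad y\ar{b}z}{h_0(x)\ar{e}\nil}\\[1ex]
\frac{\theta_1}{s_0(x)\ar{a}\nil}\qquad
\frac{\theta_0\quad\theta_1}{s_0(x)\ar{b}\nil}\qquad
s_1(x)\ar{a}\nil\qquad
\frac{\theta_0}{s_1(x)\ar{b}\nil}\qquad
k\ar{a}\nil\qquad k\ar{b}\nil\\[1ex]
f(x)\ar{e}s_0(x)\qquad
\frac{h_1(x)\nar{e}}{f(x)\ar{e}k}\qquad
g(x)\ar{e}s_1(x)\qquad
\frac{\theta_0}{g(x)\ar{e}s_0(x)}
\end{gather*}
If $\theta_i$ is impossible at $p$, then by the first rule there is a certain
transition $p\ar{e}p'$. For $i=1$ it follows that $a$ is impossible or $b$ is
certain for $p'$. For $i=0$ it follows that $a$ is certain and $b$ is impossible
for $p'$. This proves (\ref{tests}).

Let $S=\{X=f(X)\}$ and $S'=\{X=g(X)\}$. If $\theta_1$ is impossible at $p$, then by
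(\ref{tests}) both $f(p)$ and $g(p)$ are 2-valued and behave as
$e.\nil+e.(a.\nil+b.\nil)$. If $\theta_1$ is possible at $p$, then $s_0(p)$ and
$s_1(p)$ have the same possible actions, and each action certain for $s_0(p)$ is
certain for $s_1(p)$. So $s_0(p)\sqsubseteq_\MM s_1(p)$. In this case the only
certain transition of $f(p)$ leads to $s_0(p)$. It is matched by
$g(p)\ar{e}s_1(p)$, and it matches each possible transition of $g(p)$.
Thus $S\sqsubseteq_\MM S'$.

Let $p=\rec{X|S}$, and suppose $h_1(p)\ar{e}\nil$ is possible. Since proofs are
well-founded, it has a proof in which it occurs only at the root. As $p$ has a
certain $e$-transition, this proof ends with the second rule, with $k$ or $s_0(p)$
for $y$. But $b$ is certain for $k$, and $s_0(p)\ar{a}\nil$ needs the premise
$h_1(p)\ar{e}\nil$. So $\theta_1$ is impossible at $p$, and $p$ behaves as
$e.\nil+e.(a.\nil+b.\nil)$.

Let $q=\rec{X|S'}$, which also has a certain $e$-transition. A proof with
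$h_0(q)\ar{e}\nil$ only at the root must have $s_1(q)$ for $y$. But $a$ is certain
for $s_1(q)$, and $s_1(q)\ar{b}\nil$ needs $h_0(q)\ar{e}\nil$. So $\theta_0$ is
impossible at $q$, and $q$ is 2-valued and behaves as $e.a.\nil$.

\smallskip
(ii) Take the actions $e$ and $a_k$ for $k\in\mathbb N$. Congruences and the
indices of tests are modulo 2. The rules for $h_i(x)\ar{e}\nil$ have the premise
sets
\begin{gather*}
\{x\nar{e}\},\qquad\{x\ar{e}y,\ y\nar{a_0}\},\qquad
\{x\ar{e}y\}\cup\{y\ar{a_k}z_k\mid k\in\mathbb N\},\\
\{x\ar{e}y,\ y\ar{a_k}z,\ y\nar{a_{k+1}}\}\quad\text{for each }k\equiv i.
\end{gather*}
For $n,k\in\mathbb N$ there is a rule for $s_n(x)\ar{a_k}\nil$. It has no premises
if $k\leq n$, the premise $\theta_{n+1}$ if $k=n+1$, and the premises
$\theta_0,\theta_1$ otherwise. For $i=0,1$ and $n\in\mathbb N$ there is a rule for
$f_i(x)\ar{e}s_n(x)$. It has no premises if $n\equiv i$, and the premise $\theta_n$
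otherwise.

To prove (\ref{tests}), let $\theta_i$ be impossible at $p$. By the first three
premise sets there is a certain transition $p\ar{e}p'$ such that $a_0$ is certain
for $p'$ and some $a_{k+1}$ is impossible. Take the least such $k$. Then $a_k$ is
possible, so $k\not\equiv i$. If $k>0$, then $a_{k-1}$ is possible and
$k-1\equiv i$, so $a_k$ is certain. For $k=0$ this is known already. Hence
$\theta_k$ is certain at $p$.

Say that a process has \emph{level} $n$ if its possible actions are
$a_0,\dots,a_n$, all certain and leading to $\nil$. If $\theta_j$ is impossible at
$p$, then $s_n(p)$ has level $n$ for $n\not\equiv j$, and level $n+1$ for
$n\equiv j$. So $f_0(p)$ and $f_1(p)$ are 2-valued, and the levels of the
successors of either are exactly the numbers $n\not\equiv j$.
If both tests are possible at $p$, then all $a_k$ are possible for each $s_n(p)$,
and $s_n(p)\sqsubseteq_\MM s_{n+1}(p)$. Now $f_0(p)$ and $f_1(p)$ have the same
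possible successors, and a certain transition of either to $s_n(p)$ is matched by
a certain transition of the other to $s_n(p)$ or $s_{n+1}(p)$.
So $f_0(p)\equiv_\MM f_1(p)$ for all $p$.

Finally let $p=\rec{X|X{=}f_i(X)}$. Proofs that avoid $h_{1-i}(p)\ar{e}\nil$ give
$p$ only the successors $s_n(p)$ with $n\equiv i$, and give these only the actions
$a_0,\dots,a_n$. All these transitions are certain, so none of the premise sets
for $h_{1-i}(p)$ can be met with them. Hence $\theta_{1-i}$ is impossible at $p$.
So $p$ is 2-valued, and its successors have the levels $n\equiv i$. It follows that
$S=\{X=f_0(X)\}$ and $S'=\{X=f_1(X)\}$ are as required.
\end{proof}

Part (i) shows that Thms.~\ref{thm:local} and~\ref{thm:model} do not extend to
lookahead, and part (ii) that passing from the preorder to its kernel does not
change this. The second example relies on rules with infinitely many premises.
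I do not know whether there is a counterexample as in (ii), valid in all
extensions, in which each rule has finitely many premises.

\end{document}
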